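\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathcal F}

\begin{document}

\title{A stability version of a theorem of Drisko}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drisko's theorem says that $2n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$, and this is sharp. Aharoni and Berger conjectured that $n$ matchings are enough if each has one more edge. We show that the large gap between these statements is caused by heavily repeated edges. If no edge lies in more than $\mu$ of the matchings, then $n+O(\mu\log^2(2n/\mu))$ matchings of size $n$ have a rainbow matching of size $n$. This is best possible up to the logarithmic factor, so $(1+o(1))n$ matchings suffice precisely when $\mu=o(n)$. We also obtain a stability version of Drisko's theorem, and extend the Hatami--Shor bound for Latin squares to bipartite multigraphs of bounded multiplicity. The Aharoni--Berger Conjecture itself is not proved here.
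\end{abstract}

\tableofcontents

\section{Introduction}
A Latin square of order $n$ can be viewed as a proper colouring of the edges of $K_{n,n}$ with $n$ colours. Its partial transversals then become \emph{rainbow matchings}, that is, sets of disjoint edges with distinct colours. Brualdi and Stein (see \cite{Brualdi,Stein}) conjectured that there is always a partial transversal of size $n-1$. Woolbright \cite{Woolbright} found one of size $n-\sqrt n$. The error term was lowered to $O(\log^2n)$ by Shor and by Hatami and Shor \cite{Shor,HatamiShor}, and to $O(\log n/\log\log n)$ by Keevash, Pokrovskiy, Sudakov, and Yepremyan \cite{KPSY}. Montgomery \cite{Montgomery} proved the conjecture for large $n$.

Much less is understood when several colours may join the same two vertices. The main problem in this setting is the following.

\begin{conjecture}[Aharoni and Berger, \cite{AharoniBerger}]\label{ConjAB}
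If a bipartite multigraph is properly edge-coloured with $n$ colours, and every colour has at least $n+1$ edges, then there is a rainbow matching of size $n$.
\end{conjecture}

Pokrovskiy \cite{Pokrovskiy} proved that the conclusion holds when every colour has $n+o(n)$ edges. Munh\'a Correia, Pokrovskiy, and Sudakov \cite{MCPS} reduced this to $n+O(n^{3/4})$. If some colours may be left unused, then Woolbright's method gives a rainbow matching of size $n-\sqrt n$, as shown by Bar\'at, Gy\'arf\'as, and S\'ark\"ozy \cite{BGS}. It is pointed out in \cite{MCPS} that the later work on Latin squares had not been carried over to multigraphs.

The one spare edge in Conjecture~\ref{ConjAB} is important. Without it, almost twice as many colours can be needed.

\begin{theorem}[Drisko \cite{Drisko}; Aharoni and Berger \cite{AharoniBerger}]\label{Drisko}
If a bipartite multigraph is properly edge-coloured with $2n-1$ colours, and every colour has at least $n$ edges, then there is a rainbow matching of size $n$.
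\end{theorem}

To see that $2n-2$ colours are not enough, take $n-1$ copies of each of the two perfect matchings of a cycle of length $2n$. Aharoni, Kotlar, and Ziv \cite{AKZ} showed that this is the only extremal example. More generally, it follows from \cite{BGS} that $n+n/(k+1)$ colours suffice when each colour has $n+k$ edges.

The \emph{multiplicity} of a pair of vertices is the number of edges joining them. In the cycle example these multiplicities are linear in $n$, and it is natural to ask what happens when they are smaller. Gao, Ramadurai, Wanless, and Wormald \cite{GRWW} found rainbow matchings using all $n$ colours when the multiplicities are at most $\sqrt n/\log^2n$. Keevash and Yepremyan \cite{KY} used all but a bounded number of colours when the multiplicities are $o(n)$. These results also cover non-bipartite graphs, but both need a surplus of edges in every colour. For dense pseudorandom simple graphs, Montgomery \cite{Montgomery} showed that a bounded surplus of colours gives a perfect rainbow matching.

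Our first theorem needs neither spare edges nor any density or pseudorandomness assumption. Logarithms are to base $2$ throughout.

\begin{theorem}\label{MainTheorem}
Let $1\le\mu\le n$. Let $G$ be a properly edge-coloured bipartite multigraph with multiplicities at most $\mu$ and at least $n$ edges of each colour. If $G$ has at least
$$n+500\,\mu\log^2(2n/\mu)$$
colours, then it has a rainbow matching of size $n$.
\end{theorem}

For example, any $n+O(\log^2n)$ edge-disjoint matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$. The dependence on $\mu$ is correct apart from the logarithmic factor.

\begin{proposition}\label{LowerBound}
Let $n\ge5$ and $3\le\mu\le n$ be integers. There is a properly edge-coloured bipartite multigraph with $n+\lfloor\mu/3\rfloor$ colours, $n$ edges of each colour, multiplicities at most $\mu$, and no rainbow matching of size $n$.
\end{proposition}

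Thus the $2n-1$ in Drisko's theorem can be replaced by $(1+o(1))n$ exactly when $\mu=o(n)$.

We prove Theorem~\ref{MainTheorem} in a stronger form, which allows some pairs to have arbitrary multiplicity. Call a pair of vertices \emph{$\mu$-heavy} if its multiplicity exceeds $\mu$. Let $h_\mu(G)$ be the largest number of pairwise disjoint $\mu$-heavy pairs in $G$.

\begin{theorem}\label{GeneralTheorem}
Let $0<\epsilon\le1$ and $1\le\mu\le n$, and let $k\ge0$ be an integer. Let $G$ be a properly edge-coloured bipartite multigraph with at least $n+k$ edges of each colour. If $G$ has at least
$$n+(1+\epsilon)\frac{h_\mu(G)}{k+1}+500\,\epsilon^{-3}\mu\log^2(2n/\mu)$$
colours, then it has a rainbow matching of size $n$.
\end{theorem}

In other words, the term $n/(k+1)$ in the bounds of Drisko and of Bar\'at, Gy\'arf\'as, and S\'ark\"ozy only has to be paid for heavy pairs. The cycle example shows that the factor $1+\epsilon$ cannot be replaced by a constant smaller than $1$. Taking $k=0$ gives the following stability statement.

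\begin{corollary}\label{Stability}
For all $0<\eta<\alpha\le1$ there is a $\delta>0$ with the following property. Suppose that a properly edge-coloured bipartite multigraph has at least $(1+\alpha)n$ colours, at least $n$ edges of each colour, and no rainbow matching of size $n$. Then it contains $(\alpha-\eta)n$ disjoint pairs of vertices, each of multiplicity greater than $\delta n$.
\end{corollary}

Taking $k$ equal to the number of unused colours gives a bound which interpolates between those of Woolbright and of Hatami and Shor.

\begin{corollary}\label{Weak}
Let $1\le\mu\le n$, and let $G$ be a properly edge-coloured bipartite multigraph with $n$ colours and at least $n$ edges of each colour. Then $G$ has a rainbow matching of size at least
$$n-\left\lceil\sqrt{2h_\mu(G)}+500\,\mu\log^2(2n/\mu)\right\rceil.$$
\end{corollary}

These results fall short of Conjecture~\ref{ConjAB}. They do not improve the known error terms for multigraphs with linearly many disjoint pairs of linear multiplicity, and for Latin squares Corollary~\ref{Weak} is weaker than \cite{KPSY,Montgomery}. Their main point is that they reach size exactly $n$ from colours of size exactly $n$, over the whole range of multiplicities in which this is possible with $(1+o(1))n$ colours.

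The proof studies a nested sequence of families of maximum rainbow matchings, each closed under a local switching. The idea of using such nested families, and of showing that the differences between their sizes must grow, comes from Shor \cite{Shor} and Hatami and Shor \cite{HatamiShor}. Their switching and their counting rely on the structure of a Latin square. We use a different switching, together with a count in the style of Woolbright \cite{Woolbright}.

\section{Proof sketch}
This section is informal, and the proofs in Sections~\ref{SectionCores} and~\ref{SectionGrowth} do not depend on it. For simplicity we discuss Theorem~\ref{MainTheorem}. Let $G$ have parts $X$ and $Y$, and suppose that a maximum rainbow matching $M$ has fewer than $n$ edges.

\subsection{Cores}
Consider an edge $xy$ whose colour is unused by $M$ and whose end $x\in X$ is uncovered. By maximality $y$ is covered, so we may exchange the edge of $M$ at $y$ for $xy$. This releases a vertex of $X$ and a colour, and both can be used in further exchanges.

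We do not try to follow individual sequences of exchanges, which may be very long and may revisit the same vertices. Instead we consider all the matchings which can be reached, and record only the edges they have in common. We call this set of edges the \emph{core}.

\subsection{Freezing colours}
Now move to a reachable matching which misses some colour $c$, and forbid $c$ in all further exchanges. Fewer matchings can be reached, so the core grows. Every colour has more edges than $M$ has, and this will force the core to grow by at least one edge. We can freeze as many colours in succession as $M$ leaves unused. Since the core has fewer than $n$ edges, this already proves Drisko's theorem.

To do better, let $z_i$ be the number of edges added to the core at step $i$. Let $Z$ be the set of edges added in steps $s,\dots,t-1$. The key fact is that, for a suitable choice of the frozen colours, \emph{every} colour which is still available at step $t$ has at least $|Z|-z_s-z_t$ edges inside $V(Z)$.

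Suppose that $u$ colours are still available. There are at most $\mu|Z|^2$ edges inside $V(Z)$, so $z_s+z_t$ must be comparable to $|Z|$ as long as $|Z|$ is much smaller than $u/\mu$. Extending an interval of steps at both ends therefore multiplies $|Z|$ by a constant factor. It follows that any $O(\log(2n/\mu))$ consecutive steps add about $u/\mu$ edges to the core. The colours of these edges become unavailable, so $u$ halves every $O(\mu\log(2n/\mu))$ steps. This bounds the number of steps, and hence the number of colours which $M$ leaves unused.

\subsection{An example}
Consider the cycle example, with $n-1$ colours on the edges $x_iy_i$ and $n-1$ colours on the edges $x_{i+1}y_i$, where the indices are modulo $n$. Let $M$ consist of the edges $x_{i+1}y_i$ for $1\le i\le n-1$, in distinct colours. Exchanges move the uncovered vertex of $X$ along $x_1,x_2,\dots,x_n$, and each forward move uses up one colour of the first kind. If $i$ of these colours are frozen, then the last $i$ edges of $M$ cannot be reached, and they form the core. So the core grows by just one edge at each step. The key fact still holds, since every colour has at least $|Z|-1$ edges inside $V(Z)$. But so many edges fit inside $V(Z)$ only because the multiplicities are linear.

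\subsection*{Notation}
The parts of $G$ are always $X$ and $Y$, and when we write an edge as $xy$ we mean that $x\in X$ and $y\in Y$. Parallel edges are regarded as different edges. For a set of edges $Z$, we write $X(Z)$ and $Y(Z)$ for the sets of vertices it covers in the two parts, and $V(Z)$ for their union. For $A\subseteq X$, $B\subseteq Y$ and a colour $c$, let $e_c(A,B)$ be the number of colour $c$ edges between $A$ and $B$. A vertex or a colour is \emph{free} in a matching if it appears on no edge of that matching.

\section{From rainbow matchings to cores}\label{SectionCores}
In this section and the next, $G$ is a properly edge-coloured bipartite multigraph with $N$ colours, whose maximum rainbow matchings have size $m$. We assume that every colour has at least $m+a$ edges, where $a\ge1$, and we write $j=N-m$.

\begin{definition}[Switching]
Let $M$ be a maximum rainbow matching, and let $e=xy$ be an edge such that $x$ and the colour of $e$ are free in $M$. By maximality, $y$ lies on an edge $f\in M$. We say that $M-f+e$ is obtained from $M$ by \emph{switching in} $e$.
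\end{definition}

The new matching is again a maximum rainbow matching, and it covers the same vertices of $Y$ as $M$. The $X$-end of $f$ and the colour of $f$ are both free in it. In particular, switching in $f$ takes us back to $M$.

\begin{definition}[Class]
Let $M$ be a maximum rainbow matching and $T$ a set of colours which are free in $M$. The \emph{$T$-class} of $M$ is the family of all matchings which can be obtained from $M$ by repeatedly switching in edges whose colours are not in $T$. It includes $M$ itself.
\end{definition}

The colours of $T$ are free in every member of the class. An edge removed by one of these switchings therefore has its colour outside $T$, and can be switched back in. So a $T$-class is the $T$-class of each of its members.

\begin{definition}[Core]
Let $\F$ be the $T$-class of $M$. The \emph{core} of $\F$ is the set $D$ of edges which belong to every member of $\F$. We associate the following three sets with $\F$.
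\begin{itemize}
\item $A=X\setminus X(D)$.
\item $B=Y(M)\setminus Y(D)$.
\item $C$ is the set of colours which are neither in $T$ nor on an edge of $D$.
\end{itemize}
\end{definition}

These sets do not depend on the choice of $M\in\F$. Since $D$ is a rainbow matching with no colour in $T$, we have
\begin{equation}\label{EqSizes}
|B|=m-|D|,\qquad |C|=N-|T|-|D|=|B|+j-|T|.
\end{equation}

\begin{lemma}\label{LemmaFree}
Let $\F$ be a $T$-class with associated sets $D,A,B,C$.
\begin{enumerate}[(i)]
\item Each vertex of $A$, and each colour of $C$, is free in some member of $\F$.
\item Let $xy$ be an edge of colour $c\notin T$. If $x$ and $c$ are free in the same member of $\F$, then $y\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), fix $M\in\F$, and consider a vertex of $A$ or a colour of $C$ which is not free in $M$. It appears on an edge $f\in M\setminus D$. Some member of $\F$ does not contain $f$, so $f$ is removed at some point in a sequence of switchings leading from $M$ to that member. Immediately after this happens, the $X$-end of $f$ and the colour of $f$ are free.

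For (ii), let $x$ and $c$ be free in $M\in\F$, and let $f$ be the edge of $M$ at $y$. Switching in $xy$ gives a member of $\F$ which does not contain $f$, so $f\notin D$. As $D\subseteq M$, we get $y\in Y(M)\setminus Y(D)=B$.
\end{proof}

By Lemma~\ref{LemmaFree}, an edge from $A$ to $Y\setminus B$ with colour in $C$ can never be switched in, even though its $X$-end and its colour can each be made free. We count these edges.

\begin{definition}[Leak]
The \emph{leak} of a colour $c$ in $\F$ is $\ell(c)=e_c(A,Y\setminus B)$.
\end{definition}

\begin{lemma}\label{LemmaLeak}
Every colour $c$ has $\ell(c)\ge a$. Moreover, all but at most $\ell(c)$ vertices of $B$ are joined to $A$ by a colour $c$ edge.
\end{lemma}
\begin{proof}
The colour $c$ edges form a matching, so at most $|D|$ of them meet $X(D)$. The others go from $A$ to $B$ or from $A$ to $Y\setminus B$. Hence $m+a\le|D|+e_c(A,B)+\ell(c)$, and (\ref{EqSizes}) gives
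$$e_c(A,B)\ge|B|+a-\ell(c).$$
The edges counted on the left have distinct ends in $B$, and both statements follow.
\end{proof}

The next lemma says that freezing a colour enlarges the core by at least the leak of that colour.

\begin{lemma}[Freezing a colour]\label{LemmaFreeze}
Let $\F$ be a $T$-class with associated sets $D,A,B,C$, and let $c\in C$. Then there is a $(T\cup\{c\})$-class $\F'\subseteq\F$. The core $D'$ of any such class satisfies $D\subseteq D'$ and $|D'|\ge|D|+\ell(c)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemmaFree}~(i), $c$ is free in some member of $\F$. The $(T\cup\{c\})$-class of that member is contained in $\F$.

Now let $\F'\subseteq\F$ be any $(T\cup\{c\})$-class. Clearly $D\subseteq D'$. Let $xy$ be a colour $c$ edge with $x\in A$ and $y\notin B$, and suppose that $x\notin X(D')$. By Lemma~\ref{LemmaFree}~(i) applied to $\F'$, the vertex $x$ is free in some $M\in\F'$. The colour $c$ is also free in $M$, as it is free in all members of $\F'$. Since $M\in\F$ and $c\notin T$, Lemma~\ref{LemmaFree}~(ii) applied to $\F$ gives $y\in B$, a contradiction.

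Thus $x\in X(D')\setminus X(D)$. There are $\ell(c)$ such edges $xy$, and their ends $x$ are distinct.
\end{proof}

\section{Growth of cores}\label{SectionGrowth}

\subsection{Constructing a sequence of cores}
Let $T_0=\emptyset$, and let $\F_0$ be the $T_0$-class of any maximum rainbow matching. Suppose that we have a $T_i$-class $\F_i$ with $|T_i|=i$. Denote its associated sets by $D_i,A_i,B_i,C_i$, and the leak of $c$ in $\F_i$ by $\ell_i(c)$.

If $i<j$, then $C_i\ne\emptyset$ by (\ref{EqSizes}). Choose $c_i\in C_i$ with $\ell_i(c_i)$ as large as possible, and put $T_{i+1}=T_i\cup\{c_i\}$. Lemma~\ref{LemmaFreeze} gives a $T_{i+1}$-class $\F_{i+1}\subseteq\F_i$. This defines $\F_0,\dots,\F_j$, with
$$D_0\subseteq D_1\subseteq\dots\subseteq D_j\qquad\text{and}\qquad C_0\supseteq C_1\supseteq\dots\supseteq C_j.$$
We keep this sequence fixed for the rest of the section, and write
$$u_i=|C_i|\quad(0\le i\le j),\qquad z_i=|D_{i+1}|-|D_i|\quad(0\le i<j).$$
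Lemmas~\ref{LemmaLeak} and~\ref{LemmaFreeze}, together with the choice of $c_i$, give
\begin{equation}\label{EqIncrement}
z_i\ge\ell_i(c)\ge a\qquad\text{for all }i<j\text{ and }c\in C_i.
\end{equation}
From (\ref{EqSizes}) we have
\begin{equation}\label{EqColours}
u_i=u_{i+1}+z_i+1\quad(i<j),\qquad u_i\ge j-i\quad(i\le j).
\end{equation}
Summing (\ref{EqIncrement}) over $i$ gives $aj\le|D_j|\le m$. This is essentially the bound of \cite{BGS}. In particular
\begin{equation}\label{EqN}
N=m+j\le2m,
\end{equation}
which proves Theorem~\ref{Drisko}.

\subsection{Slow growth forces dense subgraphs}
The following lemma is the main step of the proof. It holds for arbitrary multiplicities.

\begin{lemma}\label{LemmaWindow}
Let $0\le s<t<j$ and $Z=D_t\setminus D_s$. Then every $c\in C_t$ satisfies
$$e_c(X(Z),Y(Z))\ge|Z|-z_s-z_t.$$
\end{lemma}
\begin{proof}
All the matchings in $\F_0$ cover the same vertices of $Y$, so
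$$X(Z)=A_s\setminus A_t\qquad\text{and}\qquad Y(Z)=B_s\setminus B_t.$$
Since $c\in C_t\subseteq C_s$, (\ref{EqIncrement}) gives $\ell_s(c)\le z_s$ and $\ell_t(c)\le z_t$. Lemma~\ref{LemmaLeak} for $\F_s$ shows that $e_c(A_s,Y(Z))\ge|Z|-z_s$. On the other hand, $Y(Z)$ is disjoint from $B_t$, so $e_c(A_t,Y(Z))\le\ell_t(c)\le z_t$. Subtracting the second inequality from the first proves the lemma.
\end{proof}

Now fix $\mu\ge1$. By K\H{o}nig's theorem, there is a set $H$ of $h_\mu(G)$ vertices which meets every $\mu$-heavy pair.

\begin{lemma}\label{LemmaEnds}
Let $0\le s<t<j$ and $Z=D_t\setminus D_s$. Then
$$z_s+z_t\ge|Z|-|H\cap V(Z)|-\frac{\mu|Z|^2}{u_t}.$$
\end{lemma}
\begin{proof}
Consider the edges between $X(Z)$ and $Y(Z)$ with colours in $C_t$. By Lemma~\ref{LemmaWindow}, there are at least $u_t(|Z|-z_s-z_t)$ of them. As the colouring is proper, at most $u_t|H\cap V(Z)|$ of them meet $H$. The remaining ones join pairs of multiplicity at most $\mu$, so there are at most $\mu|Z|^2$ of these. Dividing by $u_t\ge1$ gives the result.
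\end{proof}

We use this to show that a short run of steps removes a definite proportion of the available colours, unless it absorbs many vertices of $H$. Suppose that $m<n$ and $\mu\le n$, and let $0<\theta\le1/5$. Define
\begin{equation}\label{EqParameters}
\Lambda=\log(2n/\mu),\qquad r=\lceil\Lambda/\theta\rceil,\qquad p=\lceil2r/\theta\rceil,\qquad L=p+2r.
\end{equation}
Note that $\Lambda\ge1$. We will twice use the inequality $1+x\ge2^x$ for $0\le x\le1$.

\begin{lemma}\label{LemmaBlock}
Let $0\le i\le j-L$, and suppose that $D_{i+L}\setminus D_i$ covers at most $(1-2\theta)ap$ vertices of $H$. Then $u_i\ge(1+\theta/\mu)\,u_{i+L}$.
\end{lemma}
\begin{proof}
For $q=0,\dots,r$, let
$$s_q=i+r-q,\qquad t_q=i+r+p-1+q,\qquad w_q=z_{s_q}+z_{s_q+1}+\dots+z_{t_q}.$$
The sum $w_0$ has $p$ terms, so $w_0\ge ap$ by (\ref{EqIncrement}). Also $s_r=i$ and $t_r=i+L-1$, so $u_i\ge u_{i+L}+w_r$ by (\ref{EqColours}). It is therefore enough to prove that $w_r\ge\theta u_{i+L}/\mu$. Suppose instead that
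\begin{equation}\label{EqSmall}
w_r<\theta u_{i+L}/\mu.
\end{equation}

\begin{claim}
For $1\le q\le r$ we have $w_q\ge(1+\theta)w_{q-1}$.
\end{claim}
\begin{proof}
Write $s=s_q$, $t=t_q$ and $Z=D_t\setminus D_s$. Then $|Z|=z_s+w_{q-1}\ge w_0\ge ap$. Since $Z\subseteq D_{i+L}\setminus D_i$, the assumption of the lemma gives $|H\cap V(Z)|\le(1-2\theta)|Z|$. By (\ref{EqSmall}) and $u_{i+L}\le u_t$, we have $|Z|\le w_r\le\theta u_t/\mu$. Lemma~\ref{LemmaEnds} now shows that
$$z_s+z_t\ge|Z|-(1-2\theta)|Z|-\theta|Z|=\theta|Z|\ge\theta w_{q-1}.$$
As $w_q=w_{q-1}+z_s+z_t$, the claim follows.
\end{proof}

The claim gives $w_r\ge(1+\theta)^r\ge2^{\theta r}\ge2n/\mu$. But $u_{i+L}\le N<2n$ by (\ref{EqN}), so this contradicts (\ref{EqSmall}).
\end{proof}

\subsection{Proofs of Theorems~\ref{MainTheorem} and~\ref{GeneralTheorem}}
\begin{proof}[Proof of Theorem~\ref{GeneralTheorem}]
Suppose that the maximum size $m$ of a rainbow matching is at most $n-1$. Every colour then has at least $m+a$ edges, where $a=k+1$, so the results above apply. Write $h=h_\mu(G)$, let $\theta=\epsilon/5$, and define $\Lambda,r,p,L$ by (\ref{EqParameters}). Since $j=N-m>N-n$, the hypothesis of the theorem gives
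\begin{equation}\label{EqHypothesis}
j>(1+\epsilon)\frac ha+\frac{4\mu\Lambda^2}{\theta^3}.
\end{equation}
In particular $j>\lceil\mu\rceil$. Let $b=\lfloor(j-\lceil\mu\rceil)/L\rfloor$. Call an index $i\in\{0,\dots,b-1\}$ \emph{bad} if $D_{(i+1)L}\setminus D_{iL}$ covers more than $(1-2\theta)ap$ vertices of $H$, and \emph{good} otherwise. Let $b_1$ and $b_2$ be the numbers of bad and good indices respectively.

The sets $D_{(i+1)L}\setminus D_{iL}$ are disjoint parts of the matching $D_j$, so they cover disjoint sets of vertices. Hence $b_1(1-2\theta)ap\le h$. The definition of $p$ gives $L\le(1+\theta)p$, and so
\begin{equation}\label{EqBad}
b_1L\le\frac{1+\theta}{1-2\theta}\cdot\frac ha\le(1+\epsilon)\frac ha.
\end{equation}
The last inequality is equivalent to $\theta(3+2\epsilon)\le\epsilon$, which holds as $\epsilon\le1$.

By (\ref{EqColours}), the sequence $u_i$ is decreasing and $u_{bL}\ge j-bL\ge\mu$. Applying Lemma~\ref{LemmaBlock} for each good index, and using (\ref{EqN}), we get
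$$2n>N\ge u_0\ge(1+\theta/\mu)^{b_2}\,u_{bL}\ge2^{\theta b_2/\mu}\mu.$$
Therefore $b_2\le\mu\Lambda/\theta$. Together with (\ref{EqBad}) and the definition of $b$, this yields
\begin{equation}\label{EqFinal}
j<\lceil\mu\rceil+(b_1+b_2+1)L\le(1+\epsilon)\frac ha+\Big(\frac{\mu\Lambda}\theta+1\Big)L+2\mu.
\end{equation}

It remains to estimate the last two terms. As $\Lambda/\theta\ge5$, we have $r\le1.2\Lambda/\theta$ and $\mu\Lambda/\theta+1\le1.2\mu\Lambda/\theta$. Also $L\le2r/\theta+3r\le2.6r/\theta\le3.12\Lambda/\theta^2$. Finally, $2\mu\le0.016\,\mu\Lambda^2/\theta^3$. So the last two terms of (\ref{EqFinal}) add up to at most $3.76\,\mu\Lambda^2/\theta^3$, which contradicts (\ref{EqHypothesis}).
\end{proof}

Theorem~\ref{MainTheorem} is the case $\epsilon=1$, $k=0$ and $h_\mu(G)=0$.

\begin{proof}[Proof of Corollary~\ref{Stability}]
Let $\epsilon=\eta/2$, and choose $0<\delta\le1$ with $500\epsilon^{-3}\delta\log^2(2/\delta)\le\eta/2$. If $\delta n<1$, then the edges of any one colour give the required pairs. Otherwise apply Theorem~\ref{GeneralTheorem} with $\mu=\delta n$ and $k=0$. There is no rainbow matching of size $n$, so $\alpha n<(1+\eta/2)h_\mu(G)+\eta n/2$. Hence
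$$h_\mu(G)>(\alpha-\eta/2)(1-\eta/2)n\ge(\alpha-\eta)n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Weak}]
Let $d=\lceil\sqrt{2h_\mu(G)}+500\mu\log^2(2n/\mu)\rceil$ and $n'=n-d$. We may assume that $n'>n/2$, as otherwise the result is trivial or follows from Theorem~\ref{Drisko}. Then $\mu\le d\le n'$. There are $n'+d$ colours, each with at least $n'+d$ edges, and
$$\frac{2h_\mu(G)}{d+1}+500\mu\log^2(2n'/\mu)\le\sqrt{2h_\mu(G)}+500\mu\log^2(2n/\mu)\le d.$$
So Theorem~\ref{GeneralTheorem}, with $\epsilon=1$ and $k=d$, gives a rainbow matching of size $n'$.
\end{proof}

\section{The lower bound}
The construction uses the familiar sum obstruction in cyclic groups, which also links Drisko's theorem to the Erd\H{o}s--Ginzburg--Ziv theorem (see \cite{AKZ}).

\begin{proof}[Proof of Proposition~\ref{LowerBound}]
Let $t=\lfloor\mu/3\rfloor\ge1$, $N=n+t$ and $q=\lceil N/\mu\rceil$. Since $\mu\le n$ and $n\ge5$, we have
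\begin{equation}\label{EqRange}
q\le tq\le\frac{N+\mu}3\le\frac{7n}9<n-1.
\end{equation}
For an integer $0\le s\le N$, define $g_1,\dots,g_N\in\{0,\dots,q\}$ by
$$g_i=\begin{cases}\lfloor(i-1)/\mu\rfloor&\text{if }i\le s,\\ \lfloor(i-1)/\mu\rfloor+1&\text{if }i>s.\end{cases}$$
Every term with $i\le s$ is smaller than every term with $i>s$, so each value occurs at most $\mu$ times. As $s$ varies, $\sum_ig_i$ runs through $N+1$ consecutive integers. We can therefore choose $s$ so that $\sum_ig_i\equiv-1\pmod n$.

Let $X$ and $Y$ be copies of $\mathbb Z_n$. For each $i$ and each $x\in X$, join $x$ to $x+g_i\in Y$ by an edge of colour $i$. Every colour is a perfect matching. The integers $0,\dots,q$ are distinct modulo $n$ by (\ref{EqRange}), so all multiplicities are at most $\mu$.

Suppose that there is a rainbow matching of size $n$. It is perfect, so summing $y-x$ over its edges shows that the $g_i$ of its colours add up to $0$ modulo $n$. The $g_i$ of the other $t$ colours must then add up to $-1$ modulo $n$. But their sum lies between $0$ and $tq<n-1$, a contradiction.
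\end{proof}

\section{Concluding remarks}

\subsubsection*{Removing the logarithmic factor}
Let $f(n,\mu)$ be the least $t$ for which $n+t$ colours are enough in Theorem~\ref{MainTheorem}. For integers $n\ge5$ and $3\le\mu\le n$, we have shown that
$$\mu/3<f(n,\mu)\le\lceil500\mu\log^2(2n/\mu)\rceil.$$
One logarithm comes from the number of steps needed for the growth of the core to speed up, and the other from the number of times the set of available colours can halve. We expect that neither is necessary.

\begin{conjecture}
There is an absolute constant $K$ with $f(n,\mu)\le K\mu$ for all $1\le\mu\le n$.
\end{conjecture}

This is likely to be difficult, since the case $\mu=1$ implies that every Latin square has a partial transversal missing only a bounded number of rows.

\subsubsection*{Unrestricted multiplicities}
Conjecture~\ref{ConjAB} can be relaxed by adding edges, as in \cite{Pokrovskiy}, or by adding colours. As far as we know, the second asymptotic form is open, and the best bound for it is the $3n/2$ which follows from \cite{BGS}.

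\begin{problem}\label{ProblemColours}
Show that any $(1+o(1))n$ matchings of size $n+1$ in a bipartite graph have a rainbow matching of size $n$.
\end{problem}

By Corollary~\ref{Stability}, it remains to treat multigraphs with linearly many disjoint pairs of linear multiplicity. In such multigraphs the dense subgraphs supplied by Lemma~\ref{LemmaWindow} can really occur, and the spare edge has to be used in some further way.

\subsubsection*{Non-bipartite graphs}
It would be interesting to extend Theorem~\ref{MainTheorem} to all multigraphs. Our proof uses bipartiteness to ensure that a switching never changes which vertices of $Y$ are covered. This is what makes the set $B$ well defined and gives the count in Lemma~\ref{LemmaLeak}. We do not know a substitute for this count in the presence of odd cycles.

\end{document}
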